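\documentclass{scrartcl}

\usepackage{amsmath, amssymb, amsthm, tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{questionsec}{Question}[section]
\newtheorem{conditionsec}[questionsec]{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Efin}{\underline{E}\Gamma}
\newcommand{\susp}{\Sigma^\infty_+}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}

\title{Coinduced coefficients and the Nielsen realisation problem for cyclic groups of prime order}
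\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilman, Kirstein and Kremer solved the Nielsen realisation problem for pseudofree extensions of high--dimensional hyperbolic aspherical manifold groups by $C_p$, $p$ odd. They did so by verifying Condition (H) of Davis--L\"uck with genuine equivariant stable homotopy theory. We verify it with a page of classical group homology, for every finite quotient group and every orientation character. Independently, we give a short direct proof of the characterisation of genuine virtual Poincar\'e duality groups on which the original argument rests.
\end{abstract}

\section{Introduction}

Nielsen asked whether every finite group of mapping classes of a closed surface is realised by a group action, and Kerckhoff \cite{Ker83} proved that it is. For aspherical manifolds of higher dimension, the problem is usually posed in terms of group extensions and the universal space $\Efin$ for proper $\Gamma$--actions.

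\begin{questionsec}
Let $\pi$ be the fundamental group of a closed aspherical manifold, and let
\begin{equation}\label{eq:ext}
1 \to \pi \to \Gamma \to G \to 1
\end{equation}
be an extension with $G$ finite. Does $\Efin$ have a model which is a cocompact topological $\Gamma$--manifold?
\end{questionsec}

The answer is negative in general; see the introduction of \cite{DL24} for counterexamples. For $G = C_p$, call $\Gamma$ \textit{pseudofree} if $N_\Gamma F = F$ for all nontrivial finite subgroups $F$. The purpose of this article is to give a simple proof of the following positive answer, due to Hilman--Kirstein--Kremer.

\begin{alphThm}[{\cite[Thm.~A]{HKK26}}]\label{thm:A}
Consider an extension \eqref{eq:ext} with $G = C_p$ for an odd prime $p$. Suppose that
\begin{enumerate}
\item[(1)] $\pi = \pi_1(M)$ for a closed orientable aspherical manifold $M$ of dimension $d \geq 5$,
\item[(2)] $\pi$ is hyperbolic,
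\item[(3)] $\Gamma$ is pseudofree.
\end{enumerate}
Then $\Efin$ has a cocompact $\Gamma$--manifold model.
\end{alphThm}

Davis--L\"uck \cite{DL24} had obtained this conclusion by surgery theory under one further hypothesis, L\"uck's Condition (H) \cite{Luc22}. The content of \cite{HKK26} is that this hypothesis is redundant. We use the theorem of Davis--L\"uck exactly as it is used there, and replace everything else. No result of \cite{HKK26} enters our proofs.

To state the condition, let $G$ be any finite group and $\pi$ a Poincar\'e duality group of dimension $d$. Following \cite{DL24}, consider the properties
\begin{enumerate}
\item[(M)] every nontrivial finite subgroup of $\Gamma$ lies in a unique maximal finite subgroup;
\item[(NM)] $N_\Gamma F = F$ for every nontrivial maximal finite subgroup $F$.
\end{enumerate}
Let $\cM$ be a set of representatives for the conjugacy classes of nontrivial maximal finite subgroups. Let $E$ be a model for $\Efin$, and let $E^{>1}$ be the subcomplex of points with nontrivial isotropy. Under (M) and (NM) we have $E^{>1} \simeq \coprod_{F \in \cM} \Gamma/F$ (Lemma~\ref{lem:singular}). So for each $\Gamma$--module $B$ and each $F \in \cM$ there is a map in Borel homology, natural in $B$,
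\[
\partial_F \colon H_d^\Gamma(E, E^{>1}; B) \xrightarrow{\ \partial\ } H_{d-1}^\Gamma(E^{>1}; B) \cong \bigoplus_{F' \in \cM} H_{d-1}(F'; B) \xrightarrow{\ \mathrm{proj}\ } H_{d-1}(F; B).
\]
Write $\Z^w$ for the orientation module $H^d(\Gamma; \Z\Gamma)$, which is infinite cyclic.

\begin{conditionsec}[Condition (H)]
For $B = \Z^w$, the map $\partial_F$ is surjective for every $F \in \cM$.
\end{conditionsec}

\begin{alphThm}\label{thm:B}
Consider an extension \eqref{eq:ext} with $G$ finite and $\pi$ a Poincar\'e duality group of dimension $d \geq 2$. Suppose that $\Gamma$ satisfies (M) and (NM), and that $\Efin$ has a finite $\Gamma$--CW model. Then $\Gamma$ satisfies Condition (H).
\end{alphThm}

The proof is a change of coefficients from $\Z^w$ to $A = \Coind_F^\Gamma \Z^w$. This change leaves the source of $\partial_F$ as it is, and embeds its target as a direct summand. On the other hand, Poincar\'e duality gives $H_{d-1}(\Gamma; A) = 0$, so with the new coefficients the whole boundary map $\partial$ is onto. Geometrically, passing to $A$ amounts to forgetting all symmetries except $F$ and allowing locally finite chains. A small sphere around the fixed point of $F$ then bounds its exterior.

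\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $\pi$ is torsionfree, every nontrivial finite subgroup of $\Gamma$ maps isomorphically to $C_p$. It is therefore cyclic of odd order and maximal. So (M) holds, and (NM) is hypothesis (3). The group $\Gamma$ is hyperbolic, since it contains $\pi$ with finite index, and hence $\Efin$ has a finite model by \cite[Thm.~1]{MS02}. The character $w \colon \Gamma \to \{\pm 1\}$ is trivial on $\pi$ because $M$ is orientable, and so it is trivial because $p$ is odd. By Theorem~\ref{thm:B}, the maps $\partial_F$ are surjective for $B = \Z$. These are all the hypotheses of the Davis--L\"uck theorem, recalled as Theorem~\ref{thm:DL}.
\end{proof}

The same deduction applies to any $G$ of odd order, provided that $\Gamma$ satisfies (M) and (NM) and its finite subgroups are cyclic.

Let us compare this with earlier work. A first case of Condition (H), in which $G = C_p$ and $B\pi$ has the $p$--local homology of a sphere, is due to Kirstein and Kremer and is recorded in \cite[\S1.2]{Luc22}. The proof in \cite{HKK26}, for $G = C_p$, has three steps: a recognition theorem for $C_p$--Poincar\'e spaces, its verification for $\pi \backslash \Efin$, and an analysis of the equivariant fundamental class in Tate cohomology. Kremer \cite{Kre26b} has since simplified the first step and extended the first two to all finite groups. In dimensions $d \geq 6$ he has also obtained realisation results with nondiscrete fixed points \cite{Kre26a}, which again rely on equivariant Poincar\'e duality. Our proof of Theorem~\ref{thm:B} needs none of the three steps. Its tools are the standard ones for duality groups and group pairs, going back to Bieri--Eckmann \cite{BE73, BE78}; what we add is the choice of coefficients.

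\subsection*{Genuine virtual Poincar\'e duality groups}

The outcome of the first two steps above is the other main result of \cite{HKK26}. We do not need it for Theorem~\ref{thm:A}, but it also has a short proof. We state it in the generality reached by Kremer. Write $W_\Gamma F = N_\Gamma F/F$ for the Weyl group.

\begin{alphThm}[{\cite[Thm.~C]{HKK26} for $G = C_p$; \cite[Thm.~1.2, Rem.~3.6]{Kre26b}}]\label{thm:C}
Consider an extension \eqref{eq:ext} with $G$ finite and $\pi$ torsionfree, and assume that the $\Gamma$--space $\Efin$ is compact. Then the following are equivalent.
\begin{enumerate}
\item[(1)] The $G$--space $\pi \backslash \Efin$ is $G$--Poincar\'e.
\item[(2)] For every finite subgroup $F \leq \Gamma$, including $F = e$, the group $W_\Gamma F$ is a virtual Poincar\'e duality group.
\end{enumerate}
\end{alphThm}

A virtually torsionfree group $\Gamma$ is called a \textit{genuine virtual Poincar\'e duality group} if (1) holds for all torsionfree normal subgroups $\pi$ of finite index. Since (2) does not mention $\pi$, it characterises such groups when $\Efin$ is compact. In particular, $\Gamma$ is such a group if $\pi$ and the Weyl groups of the nontrivial finite subgroups are Poincar\'e duality groups. For $G = C_p$ this is the statement of \cite[Thm.~C]{HKK26}.

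Both earlier proofs first establish a recognition theorem for arbitrary compact $G$--spaces, by means of compact approximations. We neither use nor reprove that theorem. Instead we observe that the dualising spectra of $\pi \backslash \Efin$ are finite--dimensional, and that for such spectra invertibility is detected by geometric fixed points.

\subsection*{Structural overview}

We collect background in \S\ref{sec:recollections} and prove Theorem~\ref{thm:B} in \S\ref{sec:H}. Theorem~\ref{thm:C} is proved in \S\ref{sec:gvpd}. The reader interested only in Theorem~\ref{thm:A} may skip \S\ref{sec:equivariant} and \S\ref{sec:gvpd}.

\subsection*{Conventions}

Chain complexes of $\Gamma$--spaces consist of left modules, and coefficient modules for homology are right modules. A $\Gamma$--CW complex is \textit{finite} if it has finitely many orbits of cells, and \textit{compact} if it is a homotopy retract of a finite one. Numbered references to \cite{DL24, HKK26, Luc22} follow the arXiv versions.

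\section{Recollections}\label{sec:recollections}

\subsection{Duality groups and singular parts}

Let $\pi$ be a Poincar\'e duality group of dimension $d$, such as the fundamental group of a closed aspherical $d$--manifold, and let $\Gamma$ be as in \eqref{eq:ext}.

\begin{fact}[{\cite[III.6, VIII.10]{Bro82}}]\label{fact:PD}
The group $\pi$ is torsionfree. For every $\pi$--module $B$ we have $H_j(\pi; B) \cong H^{d-j}(\pi; B')$, where $B'$ is $B$ twisted by the orientation character. By Shapiro's lemma, $H^n(\Gamma; \Z\Gamma) \cong H^n(\pi; \Z\pi)$. This group vanishes for $n \neq d$ and is infinite cyclic for $n = d$. The resulting character $w \colon \Gamma \to \{\pm 1\}$ extends the orientation character of $\pi$.
\end{fact}

The next lemma is a special case of a result of L\"uck--Weiermann \cite{LW12}.

\begin{lem}\label{lem:singular}
If $\Gamma$ satisfies (M) and (NM), then there is a $\Gamma$--homotopy equivalence $\coprod_{F \in \cM} \Gamma/F \to E^{>1}$.
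\end{lem}

\begin{proof}
By (NM), the source is the set $S$ of nontrivial maximal finite subgroups, with the conjugation action. Choosing a point of $E^F$ for each $F \in \cM$ gives a $\Gamma$--map $S \to E^{>1}$. All isotropy groups on both sides are finite and nontrivial. Such a group $H$ fixes $F \in S$ if and only if $H \leq N_\Gamma F = F$, so $S^H$ is a point by (M). Since $(E^{>1})^H = E^H$ is contractible, the equivariant Whitehead theorem applies.
\end{proof}

\subsection{The theorem of Davis--L\"uck}

\begin{thm}[{\cite[Thm.~1.4]{DL24}}]\label{thm:DL}
Consider an extension \eqref{eq:ext} with $G$ finite. Suppose that $\pi$ is hyperbolic, that $B\pi$ is homotopy equivalent to a closed oriented manifold of dimension $d \geq 5$, and that every nontrivial finite subgroup of $\Gamma$ is cyclic of odd order. Suppose further that $\Gamma$ satisfies (M) and (NM), and that $\partial_F$ is surjective for $B = \Z$ and all $F \in \cM$. Then there is a proper cocompact $d$--dimensional topological $\Gamma$--manifold which is a model for $\Efin$.
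\end{thm}

In \cite{DL24} the last hypothesis is called (OH) and is written in terms of the pair $(E\Gamma, \coprod_{F \in \cM} \Gamma \times_F EF)$. By Lemma~\ref{lem:singular}, that pair is equivalent to $E\Gamma \times (E, E^{>1})$, so the two formulations agree. If $\Gamma$ is torsionfree the hypothesis is vacuous; for that case see also \cite[Rem.~1.21]{Luc22}.

\subsection{Equivariant Poincar\'e duality}\label{sec:equivariant}

This subsection is used only in \S\ref{sec:gvpd}. Let $H$ be a finite group and $\Sp_H$ the $\infty$--category of genuine $H$--spectra. Write $Z^\vee$ for the function spectrum from $Z$ to $\sphere$.

\begin{fact}[{see \cite[Part~2]{MNN17}}]
Induction and coinduction agree, and the orbits $\susp H/K$ are dualisable and self--dual. The geometric fixed point functors $\Phi^K \colon \Sp_H \to \Sp$, for $K \leq H$, are symmetric monoidal, preserve colimits, are jointly conservative, and satisfy $\Phi^K \susp Y \simeq \susp Y^K$. We have $\Phi^H Z = (\widetilde{E}\mathcal{P} \otimes Z)^H$, where $\mathcal{P}$ is the family of proper subgroups. This functor kills spectra induced from proper subgroups.
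\end{fact}

We use the formalism of equivariant local systems from \cite{Cno26, HKK24}. A local system $\xi$ on an $H$--space $X$ has a stalk $\xi(y) \in \Sp_K$ at each $y \in X^K$, a colimit $X_!\xi \in \Sp_H$, and a limit $X_*\xi \in \Sp_H$. The functor
\begin{equation}\label{eq:cohomology}
(Y \to X) \longmapsto Y_*(\xi|_Y)
\end{equation}
turns colimits into limits, and sends an orbit $y \colon H/K \to X$ to $\Coind_K^H \xi(y)$. For $x \in X^H$, the left Kan extension $x_!\sphere$ has stalk $\susp P(x,y)$ at $y \in X^K$, where $P(x,y)$ is the $K$--space of paths from $x$ to $y$.

A compact $G$--space $X$ has a dualising system $D_X$, which is compatible with restriction to subgroups and satisfies $X_* \simeq X_!(D_X \otimes -)$. For $H \leq G$ and $x \in X^H$, we restrict to $H$, evaluate on $x_!\sphere$ and apply the projection formula to get
\begin{equation}\label{eq:stalk}
D_X(x) \simeq X_* x_! \sphere \in \Sp_H.
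\end{equation}
One calls $X$ \textit{$G$--Poincar\'e} if all these stalks are invertible. For $G = e$ and $X = BN$, formula \eqref{eq:stalk} gives Klein's dualising spectrum $\sphere[N]^{hN}$ \cite{Kle01}. In Theorem~\ref{thm:C}, as in \cite{HKK26}, a Poincar\'e duality group is a group $N$ for which $BN$ is a Poincar\'e space in this sense. A virtual one is a group containing such an $N$ with finite index.

\section{Condition (H)}\label{sec:H}

Throughout this section, $\Gamma$ is as in Theorem~\ref{thm:B} and $E$ is a finite model for $\Efin$. By Lemma~\ref{lem:singular}, the long exact sequence of the pair $(E, E^{>1})$ contains the segment
\begin{equation}\label{eq:les}
H_d^\Gamma(E, E^{>1}; B) \xrightarrow{\ \partial\ } \bigoplus_{F \in \cM} H_{d-1}(F; B) \longrightarrow H_{d-1}(\Gamma; B).
\end{equation}

\subsection{Two homology computations}

We compute the two outer terms of \eqref{eq:les}. The first computation is the usual argument for duality groups, cf.\ \cite[VIII.10]{Bro82}, applied to a pair.

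\begin{lem}\label{lem:top}
There is an isomorphism $H_d^\Gamma(E, E^{>1}; B) \cong \Hom_\Gamma(\Z^w, B)$, natural in $B$. Moreover, $H_n^\Gamma(E, E^{>1}; B) = 0$ for $n > d$.
\end{lem}

\begin{proof}
The cellular chain complex $C = C_*(E, E^{>1})$ is a bounded complex of finitely generated free $\Z\Gamma$--modules. Putting $C^* = \Hom_\Gamma(C, \Z\Gamma)$, we therefore have
\[
H_n^\Gamma(E, E^{>1}; B) = H_n(B \otimes_\Gamma C) = H_n(\Hom_\Gamma(C^*, B)).
\]
For $F$ finite, $H^n(F; \Z\Gamma) = 0$ for $n > 0$, because $\Z\Gamma$ is a free $\Z F$--module. So Lemma~\ref{lem:singular} and the cohomology sequence of the pair give $H^n(C^*) \cong H^n(\Gamma; \Z\Gamma)$ for $n \geq 2$. By Fact~\ref{fact:PD}, the complex $C^*$ is thus exact above degree $d$, and $H^d(C^*) \cong \Z^w$.

Since $C^*$ is bounded and projective, we may split off contractible summands from the top. This replaces it by a homotopy equivalent complex $\cdots \to Q^{d-1} \to Q^d \to 0$ in which $Q^{d-1} \to Q^d$ has cokernel $\Z^w$. Both claims follow, as $\Hom_\Gamma(-, B)$ is left exact.
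\end{proof}

\begin{lem}\label{lem:vanishing}
Let $F \leq \Gamma$ be finite and let $A = \Coind_F^\Gamma \Z^w = \Hom_F(\Z\Gamma, \Z^w)$. Then $H_j(\Gamma; A) = 0$ for $j < d$.
\end{lem}

\begin{proof}
The torsionfree group $\pi$ acts freely on $\Gamma/F$. Hence $A$, as a $\pi$--module, is coinduced from the trivial subgroup, and so is its twist $A'$. Poincar\'e duality and Shapiro's lemma give
\[
H_j(\pi; A) \cong H^{d-j}(\pi; A') = 0 \qquad \text{for } j \neq d.
\]
Now apply the Lyndon--Hochschild--Serre spectral sequence $H_i(G; H_j(\pi; A)) \Rightarrow H_{i+j}(\Gamma; A)$.
\end{proof}

\subsection{Changing coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $F \in \cM$ and put $A = \Coind_F^\Gamma \Z^w$. Let $\eta \colon \Z^w \to A$ be the $\Gamma$--linear map $\eta(a)(\gamma) = a\gamma$, and let $\ev \colon A \to \Z^w$ be the $F$--linear map $\ev(f) = f(1)$. Then $\ev \circ \eta = \mathrm{id}$, so the following diagram commutes.
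\[
\begin{tikzcd}
H_d^\Gamma(E, E^{>1}; \Z^w) \ar[r, "\partial_F"] \ar[d, "\eta_*"']
& H_{d-1}(F; \Z^w) \ar[d, "\eta_*"'] \ar[dr, "\mathrm{id}"]
& \\
H_d^\Gamma(E, E^{>1}; A) \ar[r, "\partial_F"']
& H_{d-1}(F; A) \ar[r, "\ev_*"']
& H_{d-1}(F; \Z^w)
\end{tikzcd}
\]
By Lemma~\ref{lem:top}, the left vertical map is
\[
\Hom_\Gamma(\Z^w, \Z^w) \longrightarrow \Hom_\Gamma(\Z^w, A) \cong \Hom_F(\Z^w, \Z^w).
\]
It is bijective, since both sides are $\Z \cdot \mathrm{id}$. The lower map $\partial_F$ is surjective by \eqref{eq:les} and Lemma~\ref{lem:vanishing}. The map $\ev_*$ is surjective because it has a section. So the upper map $\partial_F$ is a composite of three surjections.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{rmk}
If the group $\Gamma$ of Theorem~\ref{thm:A} has torsion, a manifold model can exist only for even $d$. The module $A$ shows that this parity is automatic too. Here $H_d(\pi; A) \cong A^\pi \cong \Z$, and $C_p$ acts trivially on it as $p$ is odd. The spectral sequence in Lemma~\ref{lem:vanishing} gives $H_{d+1}(\Gamma; A) \cong H_1(C_p; \Z) \neq 0$. Since $H_{d+1}^\Gamma(E, E^{>1}; A) = 0$, we get $H_{d+1}(F'; A) \neq 0$ for some $F' \in \cM$. As a module over $F' \cong C_p$, however, $A$ is a product of copies of $\Z$ and $\Z F'$, so its homology vanishes in positive even degrees. Hence $d$ is even.
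\end{rmk}

\section{Genuine virtual Poincar\'e duality groups}\label{sec:gvpd}

\subsection{Finite--dimensional spectra}

For a finite group $H$, let $\cT_H \subseteq \Sp_H$ be the thick subcategory generated by the spectra $\susp T$, where $T$ is an arbitrary, possibly infinite, $H$--set. We call its objects \textit{finite--dimensional}. Induction and restriction preserve them. The following lemma is folklore.

\begin{lem}\label{lem:products}
The functor $\Phi^H$ preserves products of connective $H$--spectra.
\end{lem}

\begin{proof}
The space $E\mathcal{P}$ is the realisation of $[n] \mapsto V^{n+1}$ for the finite $H$--set $V = \coprod_{K \lneq H} H/K$. So $U = \widetilde{E}\mathcal{P}$ has finite skeleta $U^n$. The functor $U^n \otimes -$ preserves products, since $U^n$ is dualisable. The functor $(U/U^n) \otimes -$ takes connective spectra to $n$--connective ones, and products preserve connectivity. For connective $Z_i$, the cofibre of $U \otimes \prod_i Z_i \to \prod_i (U \otimes Z_i)$ is therefore $n$--connective for all $n$, and so it vanishes. Now apply $(-)^H$, which preserves products.
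\end{proof}

\begin{prop}\label{prop:invertible}
Let $Z \in \cT_H$. If $\Phi^K Z$ is invertible for all $K \leq H$, then $Z$ is invertible.
\end{prop}

\begin{proof}
The evaluation $Z^\vee \otimes Z \to \sphere$ induces natural maps $\theta_Z \colon \Phi^K(Z^\vee) \to (\Phi^K Z)^\vee$. We claim that they are equivalences for all $Z \in \cT_H$. Restriction commutes with $(-)^\vee$, so we may assume $K = H$. Both sides are exact in $Z$, so we may assume that $Z = \bigoplus_i Z_i$ is a sum of orbits. Then $Z^\vee = \prod_i Z_i^\vee$, and each $Z_i^\vee \simeq Z_i$ is connective. Lemma~\ref{lem:products} identifies $\theta_Z$ with $\prod_i \theta_{Z_i}$. Each $\theta_{Z_i}$ is an equivalence because $Z_i$ is dualisable, and the claim follows.

Thus $\Phi^K$ takes the evaluation map of $Z$ to the evaluation map of $\Phi^K Z$, which is an equivalence by hypothesis. As the $\Phi^K$ are jointly conservative, $Z^\vee \otimes Z \simeq \sphere$.
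\end{proof}

\subsection{The dualising spectra of \texorpdfstring{$\pi \backslash \Efin$}{the quotient}}

Let $\Gamma$ be as in Theorem~\ref{thm:C}, let $E$ be a $\Gamma$--CW model for $\Efin$, and let $q \colon E \to X = \pi \backslash E$ be the quotient map. It is a covering, and $X$ is a compact $G$--space.

Part (1) of the next lemma is contained in \cite[Thm.~4.2.9]{HKK24}; we include the short argument. The discreteness used for part (2) also plays a role in \cite[\S5.1]{HKK26} and \cite[Lem.~3.4]{Kre26b}.

\begin{lem}\label{lem:stalks}
Let $K \leq H \leq G$ and $x \in X^H$. Then
\begin{enumerate}
\item[(1)] $\Phi^K D_X(x) \simeq D_{X^K}(x)$;
\item[(2)] $D_X(x) \in \cT_H$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\xi = x_!\sphere$, so that $D_X(x) \simeq X_*\xi$ by \eqref{eq:stalk}. Both parts follow by induction over cells in \eqref{eq:cohomology}.

For (1), restrict to $K$. For a $K$--space $Y$ over $X$, restriction to $Y^K$ gives a natural map
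\[
\Phi^K Y_*(\xi|_Y) \longrightarrow \lim_{y \in Y^K} \Phi^K \xi(y).
\]
It is the identity for $Y = K/K$, and both sides vanish on all other orbits. Both sides turn finite colimits into limits, so it is an equivalence for compact $Y$, and in particular for $Y = X$. Finally, $\Phi^K \xi(y) \simeq \susp P(x,y)^K$, and $P(x,y)^K$ is the space of paths from $x$ to $y$ in $X^K$. So the right hand side for $Y = X$ is $D_{X^K}(x)$, again by \eqref{eq:stalk}.

For (2), choose $\tilde{x} \in q^{-1}(x)$. Its stabiliser in $\Gamma$ maps isomorphically to the stabiliser of $x$ in $G$. This lifts $H$ to a finite subgroup of $\Gamma$ fixing $\tilde{x}$, and makes $q$ an $H$--map. Let $L \leq H$ and $y \in X^L$. Path lifting identifies $P(x,y)$ with the $L$--space of paths in $E$ from $\tilde{x}$ to $q^{-1}(y)$. All subgroups of $L$ have contractible fixed sets in $E$, so the endpoint map $P(x,y) \to q^{-1}(y)$ is an $L$--equivalence. The value of \eqref{eq:cohomology} on the orbit $y \colon H/L \to X$ is therefore
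\[
\Coind_L^H \susp q^{-1}(y) \simeq \susp \bigl(H \times_L q^{-1}(y)\bigr) \in \cT_H.
\]
Since $X$ is a retract of a finite $H$--CW complex, $X_*\xi \in \cT_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $K \leq G$, the preimage $q^{-1}(X^K)$ is the disjoint union of the contractible subcomplexes $E^F$, where $F$ runs through the subgroups of $\Gamma$ which map isomorphically onto $K$. So the components of $X^K$ are the spaces $BN$ with $N = \pi \cap N_\Gamma F$. They are compact because $X$ is, and every finite $F \leq \Gamma$ occurs for some $K$.

The group $N$ embeds in $W = W_\Gamma F$ with finite index. For any subgroup $N' \leq W$ of finite index, $\sphere[W]$ is both induced and coinduced from $\sphere[N']$. Hence
\[
\sphere[N']^{hN'} \simeq \sphere[W]^{hW} \simeq \sphere[N]^{hN}.
\]
It follows that $W$ is a virtual Poincar\'e duality group if and only if $BN$ is a Poincar\'e space.

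Condition (2) of the theorem thus says that all $X^K$ are Poincar\'e spaces. By Lemma~\ref{lem:stalks}(1), this means that $\Phi^K D_X(x)$ is invertible for all $K \leq H \leq G$ and $x \in X^H$. That holds if $X$ is $G$--Poincar\'e, since $\Phi^K$ is symmetric monoidal. Conversely, it implies that every $D_X(x)$ is invertible, by Lemma~\ref{lem:stalks}(2) and Proposition~\ref{prop:invertible}.
\end{proof}

\end{document}
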